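\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{subsection}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{Span}}

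\begin{document}

\title{Toric Deligne--Mumford stacks via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gillam and Molcho that, over any field of characteristic zero, lattice KM fans and toric Deligne--Mumford stacks form equivalent categories. The invariant vector fields of the torus lift to every \'etale cover of such a stack, and their eigenfunctions in a complete local ring produce an \'etale map to the stack from an affine toric variety. A single computation, that of the overlap of two such maps, then gives the fan, its lattice data, and the morphisms. The proof uses no slice theorem, no form of Sumihiro's theorem, and no existence theorem for coarse moduli spaces. The classification of normal toric varieties comes out as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

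\section*{Introduction}

This paper gives a new proof of the main theorem of Gillam and Molcho \cite[Theorem~3.10.7]{GM}. A \emph{toric DM stack} is a normal, separated Deligne--Mumford stack with a dense open torus $T$ whose action on itself extends to the stack. A \emph{lattice KM fan} is a fan with a compatible choice of finite index sublattice in the span of each cone. The theorem (Theorem~\ref{thm:main} below) says that in characteristic zero the realization functor $F \mapsto X(F)$ is an equivalence between the two categories. It also says how to recover the KM fan of a stack: the cones are those of the coarse moduli space, which is a toric variety, and the sublattices record which one-parameter subgroups of $T$ extend over $\AA^1$.

We work throughout with \emph{charts}, meaning \'etale maps from affine toric varieties which extend isogenies onto $T$. The argument has two parts.
\begin{enumerate}
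\item \emph{Charts determine everything} (\S\ref{section:charts}). The diagonal of the stack is finite, so the fiber product of two charts is a normalization which can be written down without knowing the stack. The condition that it be \'etale over both charts is exactly the list of axioms for a KM fan. The same computation describes the morphisms, and in particular the one-parameter subgroups that extend.
\item \emph{Charts exist} (\S\ref{section:classification}). The action of $T$ need not lift to an \'etale neighborhood of a point, but the action of its Lie algebra always does. Linear algebra in the complete local ring shows that this ring is topologically generated by roots of characters of $T$. These roots are the coordinates of a chart.
\end{enumerate}
Besides the basic theory of stacks and of the toric variety of a fan, we use only textbook commutative algebra. The deepest input is Zariski's theorem that the complete local ring of a normal variety at a closed point is a normal domain \cite[VIII, \S13]{ZS}.

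\subsection*{Previous work}
Stacky fans were introduced by Borisov, Chen and Smith \cite{BCS}, and lattice KM fans first appear, as ``toric stacky data,'' in Tyomkin \cite[Definition~4.1]{Tyo}. Iwanari \cite{I} and Fantechi, Mann and Nironi \cite{FMN} classified smooth toric DM stacks whose coarse moduli space is a scheme. For a recent application of the correspondence, see \cite{FM}.

The only earlier approach to the general statement that we know passes through the local structure theorem of Geraschenko and Satriano \cite[Theorem~4.5]{GS}; see also their erratum \cite{GSe}. Their work concerns Artin stacks, and it rests on an \'etale slice argument and the representation theory of reductive groups. It assumes the existence of \'etale-local quotient presentations, which is now known by the slice theorem of Alper, Hall and Rydh \cite{AHR}. Gillam and Molcho apply the local structure theorem to $[\X/T]$ and combine it with their results on torsors to cover a toric DM stack $\X$ by finite quotients of affine toric varieties. They then obtain the cones from the Keel--Mori theorem \cite{KeM} and the classification of toric varieties, which depends on Sumihiro's theorem \cite{Su}. The lattice data come from a calculation with torsors over $\AA^1$ and $\GG_m$. None of these results is used here, and we take only definitions from \cite{GM}. Unlike that of \cite{GS}, our method is confined to separated Deligne--Mumford stacks.

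Several of our tools are borrowed. Lemma~\ref{lem:extension}(1), and its use to make torus actions automatic, are in \cite[Proposition~1.2 and \S3]{FMN}. Describing an orbifold by the normalized fiber products of its charts goes back to Mumford's $Q$-varieties \cite[\S2]{Mu}. The operators $\delta_\phi$ in Proposition~\ref{prop:monomials} are a form of Chevalley's replicas \cite{C}, familiar from the proof of Cartan's criterion, and the Taylor expansion there is the device of Zariski's lemma on derivations \cite[Lemma~4]{Z}. Weight decompositions for formal vector fields are standard in singularity theory \cite{Sa,GrS}. Zung \cite{Zu} proves a related normal form for $d$ commuting vector fields on a $d$-manifold, assuming a nondegeneracy condition which includes semisimplicity. In our setting the space is singular, and semisimplicity is deduced from the presence of the characters.

\subsection*{Conventions and notation}
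We fix a field $k$ of characteristic zero. Schemes and stacks are of finite type over $k$, except for spectra of complete local rings. Tori are split and derivations are $k$-linear. A \emph{lattice} $L$ is a finitely generated free abelian group. We write $L^\lor$ for its dual and $T_L := \Spec k[L^\lor]$ for its torus, with characters $\chi^m$. A map of lattices $f$ induces a map of real vector spaces, also written $f$, and a map of tori $T_f$. \emph{Cones} are rational and polyhedral, a cone is \emph{sharp} if it contains no line, and $\tau \leq \sigma$ means that $\tau$ is a face of $\sigma$.

\section{Fans and stacks} \label{section:definitions}

In this section we recall the two categories to be compared.

\subsection{Cones and KM fans} \label{section:cones}
For a sharp cone $\sigma \subseteq L_\RR$, set
\[ U(\sigma,L) := \Spec k[\sigma^\lor \cap L^\lor]. \]
We need the following elementary facts \cite[Chapters~1--3]{F}. The variety $U(\sigma,L)$ is normal, and it contains $T_L$ as a dense open orbit. For $\tau \leq \sigma$, the variety $U(\tau,L)$ is an invariant open subset. The \emph{distinguished point} $x_\sigma$ is the $k$-point at which $\chi^m$ is $1$ for $m \in \sigma^\perp$ and $0$ for the other $m \in \sigma^\lor \cap L^\lor$. It lies in $U(\tau,L)$ only if $\tau=\sigma$. If $k$ is algebraically closed, the orbit of $x_\sigma$ is the common zero locus of the $\chi^m$ with $m \notin \sigma^\perp$, and it is contained in every non-empty closed invariant subset.

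\begin{rem} \label{rem:torus}
Let $L \subseteq N$ have finite index. An open subset of $U(\sigma,L)$ on which the isogeny $T_L \to T_N$ extends to a map to $T_N$ is contained in $T_L$. Indeed, each $\chi^m$ with $m \in \sigma^\lor \cap L^\lor$ has a positive power which is a character of $T_N$, so it is invertible on that subset.
\end{rem}

\begin{defn}[{\cite[\S2.2]{GM}}] \label{defn:KMfan}
A \emph{fan} in a lattice $N$ is a finite, non-empty set of sharp cones in $N_\RR$, closed under taking faces, any two of which meet in a common face. A \emph{lattice KM fan} is a fan $F$ together with finite index subgroups $F_\sigma \subseteq N \cap \Span \sigma$, for $\sigma \in F$, such that $F_\tau = F_\sigma \cap \Span \tau$ whenever $\tau \leq \sigma$. A \emph{morphism} $F \to F'$ is a map of lattices $f : N \to N'$ such that every $\sigma \in F$ satisfies $f(\sigma) \subseteq \sigma'$ and $f(F_\sigma) \subseteq F'_{\sigma'}$ for some $\sigma' \in F'$.
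\end{defn}

A \emph{lifting} of $F_\sigma$ is a finite index subgroup $L \subseteq N$ with $L \cap \Span \sigma = F_\sigma$. One gets a lifting by adding to $F_\sigma$ any complement of $N \cap \Span \sigma$ in $N$.

\subsection{Toric DM stacks} \label{section:stacks}
We now define the geometric category and show that its morphisms are determined by their restrictions to the tori.

\begin{defn}[{\cite[\S3.10]{GM}}] \label{defn:toricstack}
A \emph{toric DM stack} is a normal, separated Deligne--Mumford stack $\X$ with an action of a torus $T=T_N$ and an equivariant dense open embedding $T \subseteq \X$. A \emph{morphism} is a map of stacks $\X \to \X'$, taken up to isomorphism, which restricts to a homomorphism $T \to T'$ and is equivariant for it.
\end{defn}

The requirement that a morphism restrict to a homomorphism is explicit in \cite{I} and tacit in \cite{GM}. It is needed already for toric varieties, for instance to exclude translations.

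We shall repeatedly use the following fact.
\begin{itemize}
\item[(S)] If $Z' \to Z$ is finite and $Z$ is a normal scheme, then a section over a dense open subset of $Z$ extends uniquely to $Z$.
\end{itemize}
It holds because the closure of the section is finite and birational over $Z$.

\begin{lem} \label{lem:extension}
Let $\X$ be a separated DM stack, $\Y$ a normal DM stack, and $\Y^\circ \subseteq \Y$ a dense open substack.
\begin{enumerate}
\item For maps $g,g' : \Y \to \X$, every isomorphism $g|\Y^\circ \cong g'|\Y^\circ$ extends uniquely to $\Y$.
\item A map $\Y^\circ \to \X$ extends to $\Y$ if it extends after pulling back to an \'etale cover $Y \to \Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The diagonal of $\X$ is proper and unramified, hence finite, so $\operatorname{Isom}(g,g') \to \Y$ is finite. By (S), statement (1) holds \'etale locally on $\Y$, and the local extensions glue by uniqueness. In (2), the extension to $Y$ has a descent datum over $\Y^\circ$. By (1), this datum extends to $Y \times_\Y Y$ and still satisfies the cocycle condition.
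\end{proof}

\begin{rem} \label{rem:automatic}
Apply (1) to the normal stacks $T \times \cdots \times T \times \X$. It shows that the isomorphisms and identities in the definition of an action, or of an equivariant map, can be constructed and checked on the tori. So any extension $T \times \X \to \X$ of the multiplication of $T$ is an action, and any extension $\X \to \X'$ of a homomorphism $T_f$ is equivariant. Such extensions are unique up to unique isomorphism. Thus \emph{a morphism of toric DM stacks is the same as a map of lattices $f : N \to N'$ for which $T_f$ extends to $\X \to \X'$}.
\end{rem}

\section{Charts} \label{section:charts}

Here we classify the toric DM stacks that are covered by charts. We shall see in Theorem~\ref{thm:atlas} that all of them are.

\subsection{The overlap of two charts} \label{section:overlap}
The two lemmas below contain all the toric geometry that we need.

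\begin{defn} \label{defn:chart}
A \emph{chart} of a toric DM stack $\X$ with torus $T_N$ is a pair $(\sigma,L)$, consisting of a sharp cone $\sigma \subseteq N_\RR$ and a finite index subgroup $L \subseteq N$, such that $T_L \to T_N$ extends to an \'etale map $U(\sigma,L) \to \X$. An \emph{atlas} is a finite set of charts whose images cover $\X$.
\end{defn}

\begin{lem} \label{lem:etale}
Let $L_0 \subseteq L$ have finite index and let $\rho \subseteq \sigma$ be sharp cones in $L_\RR$. The toric map $p : U(\rho,L_0) \to U(\sigma,L)$ is \'etale iff $\rho \leq \sigma$ and $L \cap \Span \rho \subseteq L_0$. In that case its image is $U(\rho,L)$.
\end{lem}

\begin{proof}
We may replace $\sigma$ by its smallest face containing $\rho$. Then $p(x_\rho)=x_\sigma$, and the stated condition becomes: $\rho=\sigma$ and $L_0$ contains $S := L \cap \Span \sigma$.

If this holds, write $L = S \oplus Q$, so that $L_0 = S \oplus (Q \cap L_0)$. Then $p$ is the product of the identity of $U(\sigma,S)$ and the isogeny $T_{Q \cap L_0} \to T_Q$, so it is \'etale and surjective.

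Conversely, suppose $p$ is \'etale, and let $n \in L$ lie in the relative interior of $\sigma$. The arc $\Spec k[[t]] \to U(\sigma,L)$ given by $\chi^m \mapsto t^{\langle m,n \rangle}$ is centered at $x_\sigma$, so it lifts to an arc $\gamma$ centered at $x_\rho$. Every $m \in \rho^\lor \cap L_0^\lor$ has a positive multiple in $L^\lor$, so $\gamma^*\chi^m$ has order $\langle m,n \rangle$. This number is therefore a non-negative integer. Such $m$ generate the cone $\rho^\lor$ and the group $L_0^\lor$, hence $n \in \rho \cap L_0$. The points $n$ under consideration generate $S$, and the rays through them are dense in $\sigma$. So $S \subseteq L_0$ and $\rho=\sigma$.
\end{proof}

\begin{lem} \label{lem:overlap}
Let $f : L \to N$ be a map of lattices, let $L' \subseteq N$ have finite index, and let $\sigma \subseteq L_\RR$ and $\sigma' \subseteq N_\RR$ be sharp cones. Set
\[ U := U(\sigma,L), \quad U' := U(\sigma',L'), \quad D := T_L \times_{T_N} T_{L'}, \quad \rho := \sigma \cap f^{-1}(\sigma'). \]
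\begin{enumerate}
\item There is a unique normal scheme $R$, finite over $U \times U'$, which contains the $(U \times U')$-scheme $D$ as a dense open subscheme. We call it the \emph{overlap} of $U$ and $U'$. The preimage of $T_L$ in $R$ is $D$.
\item The projection $R \to U$ is \'etale iff $\rho \leq \sigma$ and $f(L \cap \Span \rho) \subseteq L'$. In that case its image is $U(\rho,L)$.
\item If $(\sigma',L')$ is a chart of $\X$ and $T_f$ extends to $U \to \X$, then $U \times_\X U' = R$.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness follows from (S). The group $D$ is diagonalizable with cocharacter lattice $L_0 := f^{-1}(L')$, so $D = \mu \times T_{L_0}$ for a finite \'etale subgroup $\mu$. Let $p$ and $p'$ be the toric maps from $U(\rho,L_0)$ to $U$ and $U'$. Since $\rho^\lor = \sigma^\lor + f^\lor(\sigma'^\lor)$, every $\chi^m$ with $m \in \rho^\lor \cap L_0^\lor$ has a positive power which comes from $U \times U'$. Thus $(p,p')$ is finite, and so is
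\[ R := \mu \times U(\rho,L_0) \longrightarrow U \times U', \qquad (g,z) \longmapsto g \cdot (p(z),p'(z)). \]
Together with Remark~\ref{rem:torus}, this proves (1).

The projection $R \to U$ is $\mathrm{id}_\mu \times p$ followed by the action map $\mu \times U \to U$, which is \'etale. It restricts to $p$ on the open subscheme $\{1\} \times U(\rho,L_0)$. So it is \'etale iff $p$ is, and (2) follows from Lemma~\ref{lem:etale}.

In (3), the fiber product is finite over $U \times U'$ because $\X$ has finite diagonal. It is \'etale over $U$, so it is normal and the preimage of $T_L$ is dense in it. That preimage is $D$, because the preimage of $T_N$ in $U'$ is $T_{L'}$ by Remark~\ref{rem:torus}. Now apply (1).
\end{proof}

\subsection{The KM fan of an atlas} \label{section:fanofatlas}
We read off the fan and the morphisms from Lemma~\ref{lem:overlap}.

\begin{prop} \label{prop:fan}
Let $\{(\sigma_i,L_i)\}$ be an atlas of $\X$. The faces $\tau \leq \sigma_i$, with the groups $F_\tau := L_i \cap \Span \tau$, form a lattice KM fan $F$, which we call the \emph{KM fan of the atlas}.
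\end{prop}

\begin{proof}
Each $(\tau,L_i)$ with $\tau \leq \sigma_i$ is again a chart. The fiber product over $\X$ of two charts $(\sigma,L)$ and $(\sigma',L')$ is \'etale over both. By Lemma~\ref{lem:overlap}, applied in both orders, $\rho := \sigma \cap \sigma'$ is a face of $\sigma$ and of $\sigma'$, and $L \cap \Span \rho = L' \cap \Span \rho$. So the cones form a fan and $F_\tau$ is independent of $i$. Compatibility with faces is clear from the formula for $F_\tau$.
\end{proof}

\begin{prop} \label{prop:morphisms}
Let $\X$ and $\X'$ have atlases with KM fans $F$ and $F'$, and let $f : N \to N'$ be a map of lattices. Then $T_f$ extends to $\X \to \X'$ iff $f$ is a morphism $F \to F'$.
\end{prop}

\begin{proof}
Fix $(\sigma,L)$ in the first atlas and set $U := U(\sigma,L)$. Consider two conditions:
\begin{itemize}
\item[(i)] The map $T_L \to T_{N'}$ extends to $U \to \X'$.
\item[(ii)] Some $(\sigma',L')$ in the second atlas has $f(\sigma) \subseteq \sigma'$ and $f(L \cap \Span \sigma) \subseteq L'$.
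\end{itemize}
By Lemma~\ref{lem:extension}, $T_f$ extends iff (i) holds for every $(\sigma,L)$. By definition, $f$ is a morphism iff (ii) holds for every $(\sigma,L)$. So it suffices to prove that (i) and (ii) are equivalent. We apply Lemma~\ref{lem:overlap} to $f|L$.

If (i) holds, the overlaps of $U$ with the charts of the second atlas are fiber products over $\X'$, so they form an \'etale cover of $U$. The image $U(\rho,L)$ of one of them contains $x_\sigma$. Then $\rho=\sigma$, and the criterion for \'etaleness gives (ii).

If (ii) holds, the overlap $R$ of $U$ and $U' := U(\sigma',L')$ is an \'etale cover of $U$. The composite $R \to U' \to \X'$ extends the pullback of $T_L \to T_{N'}$ to this cover, so (i) holds by Lemma~\ref{lem:extension}.
\end{proof}

\subsection{Realizations of KM fans} \label{section:realizations}
Let $F$ be a lattice KM fan in $N$, with cones $\sigma_i$, and let $T := T_N$. Choose a lifting $L_i$ of each $F_{\sigma_i}$ and set
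\[ U_i := U(\sigma_i,L_i), \qquad K_i := \Ker(T_{L_i} \to T), \qquad X(\sigma_i) := [U_i/K_i]. \]
In \cite[\S2.6]{GM}, the \emph{realization} $X(F)$ is defined by gluing the $X(\sigma)$ along open embeddings $X(\tau) \to X(\sigma)$, for $\tau \leq \sigma$, which restrict to the identity of $T$. The realization $X(f)$ of a morphism is an extension of $T_f$. By Lemma~\ref{lem:extension}, these properties determine the embeddings and $X(f)$. Their existence need not be assumed: it follows from the next proof and Proposition~\ref{prop:morphisms}, which also gives independence of the liftings.

\begin{prop} \label{prop:realization}
The realization $X(F)$ is a toric DM stack with atlas $\{(\sigma_i,L_i)\}$, and the KM fan of this atlas is $F$. The coarse moduli space of $X(F)$ is the toric variety $\ov{X}$ of the fan underlying $F$.
\end{prop}

\begin{proof}
Let $R_{ij}$ be the overlap of $U_i$ and $U_j$, and set
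\[ U := \coprod_i U_i, \qquad R := \coprod_{i,j} R_{ij}, \qquad U^\circ := \coprod_i T_{L_i}, \qquad R^\circ := U^\circ \times_T U^\circ. \]
By Lemma~\ref{lem:overlap} and the axioms for $F$, both projections $R \to U$ are \'etale, and $R^\circ$ is the preimage of $U^\circ$ under either one. So the iterated fiber products of $R$ over $U$ are normal, and those of $R^\circ$ are dense in them. By (S), the identity, inverse and composition of the groupoid $R^\circ \rightrightarrows U^\circ$ extend to $R \rightrightarrows U$. The groupoid axioms hold by density.

The quotient $\X := [U/R]$ is a normal DM stack containing $[U^\circ/R^\circ]=T$ as a dense open substack. It is separated because $R \to U \times U$ is finite. The $T_{L_i} \times U_i$ form an \'etale cover of $T \times \X$, on which the multiplication of $T$ extends as $T_{L_i} \times U_i \to U_i \to \X$. By Lemma~\ref{lem:extension} and Remark~\ref{rem:automatic}, $\X$ is a toric DM stack. By construction it has the stated atlas, whose KM fan is $F$.

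Uniqueness of overlaps gives $R_{ii} = K_i \times U_i$, so the image of $U_i$ in $\X$ is $X(\sigma_i)$. By Lemma~\ref{lem:overlap}(2), the preimage of $X(\sigma_i)$ in $U_j$ is $U(\sigma_i \cap \sigma_j,L_j)$. Hence $X(\sigma_i) \cap X(\sigma_j) = X(\sigma_i \cap \sigma_j)$, and $\X$ is the glued stack $X(F)$.

Finally, $\ov{X}$ has the atlas $\{(\sigma_i,N)\}$, so the identity of $T$ extends to $\pi : \X \to \ov{X}$ by Proposition~\ref{prop:morphisms}. The preimage of $U(\sigma_i,N)$ in $U_j$ is again $U(\sigma_i \cap \sigma_j,L_j)$. So over $U(\sigma_i,N)$ the map $\pi$ is
\[ [U_i/K_i] \longrightarrow \Spec \O(U_i)^{K_i} = U(\sigma_i,N), \]
which is a coarse moduli map. Therefore $\pi$ is one too.
\end{proof}

\section{The classification} \label{section:classification}

It remains to produce charts. We first find their coordinates in a complete local ring.

\subsection{Monomials in a complete local ring} \label{section:monomials}
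No stacks appear in this subsection.

\begin{setup} \label{setup:local}
Assume $k$ is algebraically closed. Let $(A,\m)$ be a complete Noetherian local domain over $k$, of dimension $d$, with residue field $k$ and fraction field $E$. Let $M$ be a lattice of rank $d$, let $m \mapsto \chi^m$ be a homomorphism $M \to E^*$, and set $\ft := \Hom(M,k)$. Suppose that for each $\xi \in \ft$ there is a derivation of $A$, also written $\xi$, whose extension to $E$ satisfies
\[ \xi \chi^m = \langle m,\xi \rangle \chi^m \qquad (m \in M). \]
A \emph{monomial of weight} $m \in M_\QQ$ is an element $a \in E^*$ with $\xi a = \langle m,\xi \rangle a$ for all $\xi \in \ft$.
\end{setup}

\begin{lem} \label{lem:derivations}
In Setup~\ref{setup:local}:
\begin{enumerate}
\item A derivation of $A$ is determined by its values on the $\chi^m$.
\item An element of $E$ killed by $\ft$ lies in $k$.
\end{enumerate}
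\end{lem}

The routine proof is in \S\ref{section:appendix}. By (1), the derivations $\xi$ commute and depend linearly on $\xi \in \ft$.

\begin{prop} \label{prop:monomials}
In Setup~\ref{setup:local}, the monomials lying in $A$ span $A/\m^2$ over $k$.
\end{prop}

\begin{proof}
Let $\fs := \{ \xi \in \ft : \xi A \subseteq \m \}$ be the space of vector fields vanishing at the closed point. We first diagonalize $\fs$, and then integrate the remaining vector fields.

\emph{Step 1.} Let $I \subseteq E$ be a finitely generated $A$-submodule which contains $A$ and is stable under $\fs$. Then $I = \varprojlim I/\m^n I$, and each $I/\m^n I$ is a finite dimensional representation of $\fs$. It is thus a sum of generalized eigenspaces, indexed by weights $\lambda \in \fs^* := \Hom_k(\fs,k)$. Given a $\QQ$-linear map $\phi : \fs^* \to k$, let $\delta_\phi$ be the operator on $I$ which acts by $\phi(\lambda)$ on each generalized eigenspace of weight $\lambda$.

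Equivariant maps preserve weights, so $\delta_\phi$ is well defined and is compatible with the inclusion $A \subseteq I$. Weights add under multiplication, so
\[ \delta_\phi(ab) = \delta_\phi(a)b + a\delta_\phi(b) \qquad (a \in A, \ b \in I). \]
Hence $\delta_\phi$ is a derivation of $A$, and clearing denominators shows that its extension to $E$ agrees with $\delta_\phi$ on $I$. Taking $I = A + A\chi^m$ gives $\delta_\phi \chi^m = \phi(m|_\fs)\chi^m$. Also $\delta_\phi A \subseteq \m$, because $A/\m$ has weight zero. By Lemma~\ref{lem:derivations}(1),
\begin{equation} \label{replica}
\delta_\phi \text{ is the element } m \mapsto \phi(m|_\fs) \text{ of } \ft, \text{ and this element lies in } \fs.
\end{equation}
We draw three conclusions.
\begin{itemize}
\item[(a)] \emph{The action of $\fs$ on each $A/\m^n$ is diagonalizable.} Indeed, $\xi \in \fs$ equals $\delta_\phi$ when $\phi$ is evaluation at $\xi$.
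\item[(b)] \emph{Each weight $\lambda$ of $A/\m^n$ is $m|_\fs$ for some $m \in M_\QQ$.} Otherwise some $\phi$ kills every $m|_\fs$ but not $\lambda$. Then $\delta_\phi \neq 0$, contrary to \eqref{replica}.
\item[(c)] \emph{The annihilator in $\ft$ of $M_0 := \{ m \in M : m|_\fs = 0 \}$ is $\fs$.} Indeed, an element of $\ft$ which kills $M_0$ has the form $m \mapsto \phi(m|_\fs)$ for some $\phi$.
\end{itemize}
By (a), an eigenvector of $\fs$ in $A/\m^2$ lifts, one power of $\m$ at a time, to an eigenvector in $A$ of the same weight.

\emph{Step 2.} Let $e_1,\dots,e_r \in \ft$ lift a basis of $\ft/\fs$. The functionals $a \mapsto (e_i a \bmod \m)$ on $\m/\m^2$ are linearly independent, by the definition of $\fs$. They are $\fs$-equivariant, so they vanish on the eigenspaces of non-zero weight. We can therefore find $y_1,\dots,y_r \in \m$, killed by $\fs$, with $e_i y_j \equiv \delta_{ij} \pmod{\m}$. Then $\fs$ acts on $C := A/(y_1,\dots,y_r)$. Write $a \mapsto \ov{a}$ for the quotient map, and consider the Taylor expansion
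\[ \Phi : A \longrightarrow C[[z_1,\dots,z_r]], \qquad \Phi(a) := \sum_{\alpha \in \NN^r} \ov{e_1^{\alpha_1} \cdots e_r^{\alpha_r} a} \; \frac{z^\alpha}{\alpha!}. \]
This is a local homomorphism, by the Leibniz rule. Let $\n$ be the maximal ideal of its target. We have $\Phi(y_j) \equiv z_j \pmod{\n^2}$ and $\Phi(a) \equiv \ov{a}$ modulo $(z_1,\dots,z_r)$. So $\Phi$ is surjective modulo $\n^2$, hence surjective by completeness. Its source is a domain of dimension $d$, and its target has dimension $\dim C + r \geq d$. So $\Phi$ is an isomorphism.

Under $\Phi$, the derivation $e_i$ becomes $\partial/\partial z_i$, while $\fs$ acts on the coefficients. So if $m \in M_\QQ$ and $c \in C$ is an eigenvector of $\fs$ of weight $m|_\fs$, then
\[ c \, \exp \Big( \sum_i \langle m,e_i \rangle z_i \Big) \]
is a monomial of weight $m$. When $c$ is in the maximal ideal $\m_C$, this monomial is congruent to $c$ modulo $\n^2$, and such $c$ span $\m_C/\m_C^2$ by (a) and (b). When $c=1$ and $m \in M_0$, it is congruent to $1+\sum_i \langle m,e_i \rangle z_i$, and these elements span $k \oplus kz_1 \oplus \cdots \oplus kz_r$ by (c). Together they span $C[[z_1,\dots,z_r]]/\n^2$.
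\end{proof}

\subsection{Existence of charts} \label{section:existence}
We now turn the monomials into a chart.

\begin{thm} \label{thm:atlas}
Every toric DM stack $\X$ has an atlas.
\end{thm}

\begin{proof}
A chart of $\X_{\ov{k}}$ is defined over a finite extension of $k$, so it descends to a chart of $\X$ by Lemma~\ref{lem:extension}. We may thus assume that $k$ is algebraically closed. Since $\X$ is of finite type and images of charts are open, it suffices to find a chart whose image contains a given $x \in \X(k)$.

\emph{Vector fields.} Let $T=T_N$ be the torus, $d$ its dimension, and $M := N^\lor$. Choose an \'etale map $q : Y \to \X$, with $Y$ affine and connected, and a point $y \in Y(k)$ over $x$. Then $Y$ is a normal variety of dimension $d$, and the characters $\chi^m$ of $T$ are rational functions on it. By Zariski's theorem, $A := \widehat{\O}_{Y,y}$ is a normal domain.

An element $\xi \in \Hom(M,k)$ defines the point $\chi^m \mapsto 1+\epsilon \langle m,\xi \rangle$ of $T$ over the dual numbers $k[\epsilon]$. Translating $q$ by this point gives a map $Y \times \Spec k[\epsilon] \to \X$ which extends $q$. Since $q$ is \'etale, this lifts to a map $Y \times \Spec k[\epsilon] \to Y$ extending the identity, that is, to a derivation of $\O(Y)$. Restricting to $q^{-1}(T)$ shows that the derivation sends $\chi^m$ to $\langle m,\xi \rangle \chi^m$. It extends to $A$, so we are in Setup~\ref{setup:local}.

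\emph{The lattice.} By Proposition~\ref{prop:monomials}, there are monomials $a_1,\dots,a_s \in A$ which span $A/\m^2$. Let $G \subseteq E^*$ be the group generated by $k^*$, the $a_i$, and $\chi^M := \{ \chi^m : m \in M \}$. Taking weights is a homomorphism $G \to M_\QQ$, with kernel $k^*$ by Lemma~\ref{lem:derivations}(2). Its image is finitely generated and contains $M$, so it is $L^\lor$ for a finite index subgroup $L \subseteq N$. Since $k^*$ is divisible, the projection $k^* \times \chi^M \to k^*$ extends to $G$. The kernel of this extension contains $\chi^M$ and maps isomorphically onto $L^\lor$. Thus $m \mapsto \chi^m$ extends to a homomorphism $L^\lor \to E^*$, and each $a_i$ is a scalar multiple of some $\chi^m$.

\emph{The cone.} For the valuation $v$ of each height one prime of $A$, the function $m \mapsto v(\chi^m)$ on $L^\lor$ is an element of $L$. All but finitely many of these elements are zero, so they generate a cone $\sigma$. Because $A$ is normal,
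\[ P := \{ m \in L^\lor : \chi^m \in A \} = \sigma^\lor \cap L^\lor. \]
We use the following observation twice.
\begin{itemize}
\item[($*$)] Let $B$ be a normal domain of finite type over $k$ with $\dim B \leq d$, and let $B \to A$ be a map of $k$-algebras which is surjective modulo $\m^2$. Then the completion $\widehat{B}$ of $B$ at the preimage of $\m$ maps isomorphically to $A$.
\end{itemize}
Indeed, $\widehat{B} \to A$ is surjective, $\dim A = d$, and $\widehat{B}$ is a domain of dimension at most $d$ by Zariski's theorem.

First take $B=k[P]$. By ($*$) it has dimension $d$, so $\sigma$ is sharp, and $A$ is the complete local ring of $U := U(\sigma,L)$ at a $k$-point $u$. If $m \in P \setminus \sigma^\perp$, then $-m \notin P$, so $\chi^m \in \m$. Hence $u$ lies in the orbit of $x_\sigma$.

\emph{The map near $u$.} Next take $B$ to be the normalization of the subring of $A$ generated by $\O(Y)$ and $k[P]$. It is of finite type, and it lies in $A$ because $A$ is normal. It has dimension $d$, because each $\chi^m$ with $m \in P$ has a positive power in the function field of $Y$. By ($*$), the maps from $\Spec B$ to $Y$ and to $U$ induce isomorphisms of complete local rings at a point $w$ lying over $y$ and $u$. So both are \'etale on a neighborhood $W$ of $w$.

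The rational maps from $W$ to $T$ through $Y$ and through $U$ agree, since both pull back the character $m$ to $\chi^m \in E$. By Lemma~\ref{lem:extension}, the isogeny $T_L \to T$ therefore extends to a map $g : U_0 \to \X$, where $U_0 \subseteq U$ is the union of $T_L$ and the image of $W$. This map is \'etale because $T_L \to T$ and $W \to Y \to \X$ are, and it sends $u$ to $x$.

\emph{The map on $U$.} For $t \in T_L(k)$ with image $\ov{t} \in T(k)$, the map $\ov{t} \circ g \circ t^{-1}$ is an \'etale extension of the same isogeny to $tU_0$. The complement of the union of the $tU_0$ is closed and invariant, and it misses the orbit of $x_\sigma$, so it is empty. By Lemma~\ref{lem:extension}, the extensions glue to an \'etale map $U \to \X$. So $(\sigma,L)$ is a chart whose image contains $x$.
\end{proof}

\subsection{The equivalence} \label{section:equivalence}
We recall how Gillam and Molcho attach a KM fan to a stack, and then prove their theorem.

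\begin{const}[{\cite[Construction~3.10.6]{GM}}] \label{const:main}
Let $\X$ be a toric DM stack with torus $T_N$ whose coarse moduli space is the toric variety of a fan $\ov{F}$ in $N$. For $\sigma \in \ov{F}$, let $P_\sigma$ be the set of $n \in N \cap \sigma$ for which the cocharacter $n : \GG_m \to T_N$ extends to $\AA^1 \to \X$. Write $F(\X)$ for the fan $\ov{F}$ together with the subgroups of $N$ generated by the $P_\sigma$.
\end{const}

\begin{thm}[Gillam--Molcho] \label{thm:main}
Over any field of characteristic zero, $F \mapsto X(F)$ is an equivalence from the category of lattice KM fans to the category of toric DM stacks. For every toric DM stack $\X$, the coarse moduli space is a toric variety, $F(\X)$ is a lattice KM fan, and $\X \cong X(F(\X))$.
\end{thm}

\begin{proof}
The functor is faithful and full by Remark~\ref{rem:automatic} and Propositions~\ref{prop:morphisms} and~\ref{prop:realization}.

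Let $\X$ be a toric DM stack. It has an atlas by Theorem~\ref{thm:atlas}; let $F$ be the KM fan of this atlas. Then $\X$ and $X(F)$ have atlases with the same KM fan, so the identity of $T_N$ extends to maps between them in both directions, by Proposition~\ref{prop:morphisms}. These maps are mutually inverse by Lemma~\ref{lem:extension}. Hence $\X \cong X(F)$, and the functor is an equivalence.

It remains to show that $F=F(\X)$. By Proposition~\ref{prop:realization}, the coarse moduli space of $\X$ is the toric variety of the fan underlying $F$. So Construction~\ref{const:main} applies and gives the right cones. Now apply Proposition~\ref{prop:morphisms} with source $\AA^1$ and its atlas $\{(\RR_{\geq 0},\ZZ)\}$. It says that a cocharacter $n$ extends to $\AA^1 \to \X$ iff $n \in \tau \cap F_\tau$ for some $\tau \in F$. If such an $n$ also lies in $\sigma \in F$, then
\[ n \in F_\tau \cap \Span(\sigma \cap \tau) = F_{\sigma \cap \tau} \subseteq F_\sigma. \]
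Therefore $P_\sigma = \sigma \cap F_\sigma$, and this monoid generates $F_\sigma$.
\end{proof}

\begin{rem}
An algebraic space is its own coarse moduli space. So the proof shows, without Sumihiro's theorem, that in characteristic zero a normal separated scheme or algebraic space with a dense open torus, whose action on itself extends, is the toric variety of a fan.
\end{rem}

\section{Technical Appendix} \label{section:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:derivations}]
Choose a system of parameters $t_1,\dots,t_d$ of $A$, so that $A$ is finite over the power series ring $A_0 := k[[t_1,\dots,t_d]]$. The derivations $\partial_i := \partial/\partial t_i$ extend uniquely to $E$; let $\Theta$ be their span over $E$. A derivation $\delta$ of $A$ is continuous, since $\delta \m^{n+1} \subseteq \m^n$. So it agrees with $\sum_i \delta(t_i)\partial_i$ on $A_0$, hence on $E$. Thus $\delta \in \Theta$.

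Let $m_1,\dots,m_d$ be a basis of $M$, with dual basis $\xi_1,\dots,\xi_d$ of $\ft$. The $E$-linear map
\[ \Theta \longrightarrow E^d, \qquad \delta \longmapsto \big( \chi^{-m_j} \, \delta \chi^{m_j} \big)_j \]
takes the $\xi_j$ to the standard basis. Since $\dim_E \Theta = d$, it is an isomorphism. This proves (1), and it shows that the $\xi_j$ span $\Theta$.

Now let $a \in E$ be killed by $\ft$, and hence by every $\partial_i$. Applying $\partial_i$ to the monic minimal equation of $a$ over the fraction field of $A_0$ gives an equation of lower degree. So every $\partial_i$ kills the coefficients of the minimal equation. Expanding these coefficients in $k((t_1))\cdots((t_d))$ shows that they lie in $k$. Since $k$ is algebraically closed, $a \in k$.
\end{proof}

\begin{thebibliography}{FMN}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

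\bibitem[BCS]{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem[C]{C} C.~Chevalley, \emph{A new kind of relationship between matrices}, Amer. J. Math. 65 (1943), 521--531.

\bibitem[FMN]{FMN} B.~Fantechi, E.~Mann and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. 648 (2010), 201--244.

\bibitem[FM]{FM} J.~Feusi and S.~Molcho, \emph{Birational classification of orbifold compactified Jacobians}, arXiv:2605.03835.

\bibitem[F]{F} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem[GS]{GS} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks}, Trans. Amer. Math. Soc. 367 (2015), 1073--1094.

\bibitem[GSe]{GSe} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks -- Erratum}, available on M.~Satriano's web page at the University of Waterloo.

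\bibitem[GM]{GM} W.~D.~Gillam and S.~Molcho, \emph{A theory of stacky fans}, arXiv:1512.07586.

\bibitem[GrS]{GrS} M.~Granger and M.~Schulze, \emph{On the formal structure of logarithmic vector fields}, Compos. Math. 142 (2006), 765--778.

\bibitem[I]{I} I.~Iwanari, \emph{The category of toric stacks}, Compos. Math. 145 (2009), 718--746.

\bibitem[KeM]{KeM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem[Sa]{Sa} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Tyo]{Tyo} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. 353 (2012), 945--995.

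\bibitem[Z]{Z} O.~Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. 87 (1965), 507--536.

\bibitem[ZS]{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra, Vol.~II}, Van Nostrand, 1960.

\bibitem[Zu]{Zu} N.~T.~Zung, \emph{Nondegenerate singularities of integrable dynamical systems}, arXiv:1108.3551.

\end{thebibliography}

\end{document}
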